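\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{When Bond Dilution Destroys the Short-Range Phase\\
of Two-Dimensional Spin-Gapped Heisenberg Antiferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spin-1/2 Heisenberg antiferromagnet of coupled alternating chains with
randomly removed bonds is studied rigorously through its loop representation.
Simulations have indicated a short-range phase below a finite concentration
$x_{\rm c}$. We prove that no such phase survives uniform dilution: for all
positive couplings and every $0<x<1/2$, the averaged ground-state correlation
function has an infinite first moment. For weakly coupled chains we obtain an
exact criterion. At small concentration the correlation length is finite if
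and only if at least one of the three types of bonds is left undiluted. In the
same regime the staggered magnetization under uniform dilution is at most of
order $x^4$.
\end{abstract}

\section{Introduction}

A few impurities can induce antiferromagnetic (AF) long-range order (LRO) in a
spin-gapped magnet. In two dimensions, site dilution and bond dilution have
been thought to do so in different ways.

A vacancy leaves a free moment behind. These moments interact without
frustration, and quantum Monte Carlo (QMC) data indicate AF LRO at any
concentration~\cite{site}. The random imbalance between the two sublattices is
known to matter. It has been argued to produce large spins~\cite{SF} and to
prevent the moments from pairing at short distances~\cite{Liu,Bhola}.

The two moments released by a missing strong bond can pair with each other.
From this picture and from QMC data, Yasuda, Todo, Matsumoto and
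Takayama~\cite{YTMT} concluded that uniformly bond-diluted alternating chains
remain in a disordered phase up to a finite concentration $x_{\rm c}$.
Finite-size scaling of the correlation length later gave
$x_{\rm c}=0.0502(2)$ at the couplings $\alpha=J'=0.5$ defined
below~\cite{YTT}. Yu, Roscilde and Haas~\cite{YRH} reported a phase with a
finite correlation length on a percolating lattice with inhomogeneous bond
dilution. We know of no proof for or against these short-range phases.

We show that they are absent whenever the dilution can isolate a site. This
holds for all couplings, including the simulated ones. For weakly coupled
chains we prove the converse, so that a finite threshold does exist if, for
example, only strong bonds are removed. The first result uses an obstruction
from the theory of planar random matchings~\cite{AKT,HPPS}. The second uses a
comparison with the four-state quantum Potts model, which extends a
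one-dimensional identity of Aizenman and Nachtergaele~\cite{AN}, and a
multiscale analysis of the kind introduced for columnar disorder by Campanino,
Klein and Perez~\cite{CKP,Klein}.

\section{Model and method}

On an $L\times L$ torus with $L$ even, let
\begin{equation}
H=\sum_{e=\{u,v\}}J_e\,{\bf S}_u\cdot{\bf S}_v ,\qquad S=1/2 .
\end{equation}
There are three types of bonds:
\begin{center}
\begin{tabular}{llcc}
type & ends & coupling & removal probability\\ \hline
strong & $(2i,j),\ (2i+1,j)$ & $1$ & $x_1$\\
weak & $(2i+1,j),\ (2i+2,j)$ & $\alpha>0$ & $x_2$\\
interchain & $(i,j),\ (i,j+1)$ & $J'>0$ & $x_3$
\end{tabular}
\end{center}
Bonds are removed independently, and a removed bond has $J_e=0$. Put
\[
x=\max(x_1,x_2,x_3),\qquad \rho=x_1x_2x_3^2 .
\]
Thus $\rho$ is the density of isolated sites. The model of
Refs.~\cite{YTMT,YTT} has $x_1=x_2=x_3$, and that of Ref.~\cite{YRH} has
$\alpha=J'=1$ and $x_1=x_3$.

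With $\sigma_{(i,j)}=(-1)^{i+j}$, the staggered correlation at inverse
temperature $\beta$ is $C(u,v)=4\sigma_u\sigma_v\langle S^z_uS^z_v\rangle$. An
overline denotes the average over dilution, after which all sites are
equivalent. In the ground state, meaning $\beta\to\infty$ at fixed $L$, we set
\[
M_{\rm s}^2=\limsup_{L\to\infty}\frac{3}{4L^2}\sum_v\overline{C(0,v)},\qquad
\xi_L^2=\frac{\sum_v|v|^2\,\overline{C(0,v)}}{\sum_v\overline{C(0,v)}} .
\]
Distances are in the maximum norm. The positive constants $c$ and $K$ may
change from line to line and do not depend on $L$ or $\beta$.

We use the loop representation~\cite{AN,Ueltschi}. Place bars on each bond by
a Poisson process of rate $J_e/2$ on the time circle $[0,\beta)$. A loop
follows the time lines of the sites, and at each bar it crosses the bond and
reverses direction. Configurations are reweighted by $2^{\#\,\rm loops}$. Two
standard facts are needed.

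\begin{itemize}
\item[(L1)] Give the loops $\gamma$ independent fair signs $s_\gamma$. The
variables $\sigma_us_\gamma$, with $\gamma$ the loop through $(u,t)$, have the
joint Gibbs law of the $2S^z_u$. Hence $C(u,v)$ is the probability that
$(u,t)$ and $(v,t)$ lie on one loop.
\item[(L2)] A new bar splits a loop if both its ends lie on that loop, and
otherwise joins two loops. Its conditional intensity is $J_e$ in the first
case and $J_e/4$ in the second.
\end{itemize}
By (L2) a bond carries at most $\beta J_e$ bars on average. Also, on a bounded
set of present bonds during a unit time, any prescribed sequence of boundedly
many bars has probability at least $c$, given everything else.

\section{Rigorous results}

\begin{theorem}\label{T1}
Let $\alpha,J'>0$ and $0<x_1,x_2,x_3<1$.

(a) Suppose the diluted infinite lattice has an infinite cluster, as it does
for $x<1/2$. Let $C_\infty(v)$ be a pointwise limit of $\overline{C(0,v)}$ as
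$L\to\infty$ and $\beta\to\infty$, jointly or in either order. Then
\[
\sum_{v\in\mathbb Z^2}|v|\,C_\infty(v)=\infty .
\]

(b) If $x<1/2$, there is $b>0$ such that in the ground state, for all large
$L$,
\[
\sum_{|v|>b\sqrt L}\overline{C(0,v)}\ge b,\qquad \xi_L\ge cL^{1/4}.
\]
\end{theorem}

Part (a) excludes exponential decay in the thermodynamic limit, and even decay
as $|v|^{-3-\epsilon}$. Part (b) excludes every summable bound that is uniform
in $L$.

\begin{theorem}\label{T2}
For each $0<\alpha<1$ there is $J_0(\alpha)>0$ with the following property. If
$J'<J_0(\alpha)$, or if $\alpha+2J'<1/16$, there is $x_0\in(0,1/2)$ such that
for $x\le x_0$, all large $L$ and $\beta$, and every $s>0$,
\begin{equation}\label{upper}
\overline{C(u,v)}\le K_s(1+|u-v|)^{-s}+K\rho^2 .
\end{equation}
The constants do not depend on $x_1,x_2,x_3$.
\end{theorem}

\begin{corollary}
In the regime of Theorem~\ref{T2}, $M_{\rm s}\le K\rho$, and $\xi_L$ is
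bounded if and only if $x_1x_2x_3=0$.
\end{corollary}

\subsection{Long valence bonds: proof of Theorem \ref{T1}(a)}

By a diagonal argument we may work along a sequence of finite $(L,\beta)$.

Follow the loop downward from $(u,t)$ inside the time slab $[0,t]$. If it
reaches time $0$, call $u$ unpaired. Otherwise it returns to time $t$ at a
site $u^*$, the partner of $u$. The partner lies on the other sublattice, in
the same cluster of present bonds. Put $\lambda_t(u)=|u-u^*|$, or $\infty$ if
$u$ is unpaired.

As $t$ grows, a bar on $\{a,b\}$ pairs $a$ with $b$ and pairs their former
partners with each other. If there was only one former partner, it becomes
unpaired.

Choose $t$ uniformly in $\{0,\dots,\lfloor\beta\rfloor-1\}$, and let $P$ be
the joint law of the dilution, the bars and $t$. By (L1),
\begin{equation}\label{pair}
P(u^*=v)\le\overline{C(u,v)} .
\end{equation}
The next lemma will keep partners from escaping to infinity.

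\begin{lemma}\label{annih}
Let $a,b$ lie on opposite sublattices, and let $R>k\ge1$ be integers. The
probability that $a$ and $b$ are joined by a path of at most $k$ present bonds
and that $\lambda_t(a),\lambda_t(b)\ge2R$ is at most
$K_k(R^{-1}+\beta^{-1})$.
\end{lemma}

\begin{proof}
Let $\Phi_t=\sum_u\min(\lambda_t(u)/R,1)$, so $\Phi_0=L^2$ and $\Phi_t\ge0$. By
the triangle inequality a bar raises $\Phi$ by at most $4/R$. Call a bar
annihilating if both its ends have $\lambda\ge R$ just before it. Such a bar
lowers $\Phi$ by at least $2-2/R\ge1$. The mean number of annihilating bars is
therefore at most $L^2+K\beta L^2/R$.

Suppose the event of the lemma holds at time $t$, with path
$a=u_0,\dots,u_{2m+1}=b$. The partners $a^*,b^*$, if they exist, are off the
path. On the bonds touching the path or these partners, prescribe exactly the
following bars during $[t,t+1]$. For $i=1,\dots,m$ in turn, put a bar on
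$\{u_{2i-1},u_{2i}\}$ and then one on $\{u_{2i-2},u_{2i-1}\}$. Finish with a
bar on $\{u_{2m},b\}$.

Step $i$ passes the partner of $u_{2i-2}$, or its lack of one, to $u_{2i}$.
Since $2R-k\ge R$, the last bar is annihilating. By (L2) the prescription has
conditional probability at least $c_k>0$. Now sum over $t$ and over the
$L^2/4$ translates of $(a,b)$ by $2\mathbb Z^2$. Each bar is counted at most
twice, and the bound follows.
\end{proof}

\paragraph{A perfect matching of the infinite cluster.}
Along a subsequence, the joint law of the dilution and of the indicators
$1\{u^*=v\}$ converges. The limit is a partial pairing of $\mathbb Z^2$,
stationary under $2\mathbb Z^2$, which obeys (\ref{pair}) with the limiting
correlation function. No pair leaves a finite cluster. So no pair leaves the
infinite cluster $\mathcal I$, which is unique~\cite{Grimmett}. Letting
$R\to\infty$ in Lemma~\ref{annih} shows that, almost surely, the unpaired
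sites of $\mathcal I$ all lie on one sublattice.

The two sublattices have equal densities in $\mathcal I$, because the dilution
is ergodic and invariant under a vertical unit shift. The paired sites of
$\mathcal I$ also have equal densities on the two sublattices, by mass
transport along the pairs, conditionally on the invariant $\sigma$-field.
Hence the same holds for the unpaired sites. One of these last two densities
is zero, so both are. A stationary set of density zero is empty. Thus the
pairing is a perfect matching of $\mathcal I$.

\paragraph{Its mean length is infinite.}
Here we adapt the ergodic argument used for Poisson points in
Ref.~\cite{HPPS}. Suppose $\sum_v|v|C_\infty(v)<\infty$. From each
$u\in\mathcal I$ with $\sigma_u=1$, send a unit current to $u^*$, first
horizontally and then vertically. Let $F_i(u)$ be the net current from $u$ to
$u+e_i$. It is stationary, it is integrable by (\ref{pair}), and its
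divergence is $\sigma_u1\{u\in\mathcal I\}$. For a smooth, compactly supported
$f\not\equiv0$, summation by parts gives
\[
X_r:=\frac1r\sum_{u\in\mathcal I}\sigma_uf(u/r)
=-\frac1{r^2}\sum_{u,i}F_i(u)\,\partial_if(u/r)+O(1/r),
\]
with the error measured in $L^1$. Since $\int\partial_if=0$, the $L^1$ ergodic
theorem gives $X_r\to0$ in $L^1$.

The isolated sites make this impossible. Call a site of $4\mathbb Z^2$
\emph{ringed} if the circuit of eight bonds around it is present. Reveal all
bonds except the four at each ringed site. The hidden bonds do not affect
connections between the other sites. A ringed site whose ring lies in
$\mathcal I$ is missing from $\mathcal I$ with probability $\rho$,
independently of the others. Such sites have positive density, by the Harris
inequality.

Conditionally, therefore, $X_r$ is a constant plus a sum of independent terms
of size $O(1/r)$, and its variance tends to a positive multiple of
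$\rho(1-\rho)\int f^2$. By the central limit theorem $X_r$ cannot tend to zero
in probability. This contradiction proves (a). \qed

\medskip
The same proof applies to site dilution with an infinite cluster. A site is
then ringed if the eight sites around it are present, and $\rho$ is the
vacancy concentration.

\subsection{Finite lattices: proof of Theorem \ref{T1}(b)}

Let $U$ be a cluster of present bonds and $Q=|\sum_{u\in U}\sigma_u|$. By the
Lieb--Mattis theorem~\cite{LM}, its ground states form one multiplet of spin
$Q/2$. So $Y=2\sum_{u\in U}S^z_u$ satisfies $|Y|\le Q$ and
$\langle Y^2\rangle=Q(Q+2)/3$.

Take a limit, as $\beta\to\infty$, of the law of the partition of $U$ by loops
at time $0$, with expectation $E$. Let $n_\gamma$ be the size of a class and
$w_\gamma$ the sum of $\sigma_u$ over it. By (L1),
$Y=\sum_\gamma s_\gamma w_\gamma$ with independent signs. Hence
\[
\sum_\gamma|w_\gamma|\le Q\ \ \hbox{almost surely},\qquad
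E\sum_\gamma w_\gamma^2\ge Q^2/3 .
\]
Put $m=(2r+1)^2$. A class contains at least
$n_\gamma(n_\gamma-m)_+\ge w_\gamma^2-m|w_\gamma|$ ordered pairs at distance
greater than $r$. Thus
\begin{equation}\label{far}
\sum_{|u-v|>r}C(u,v)\ge \frac{Q^2}3-mQ\ge\frac{Q^2}6-\frac32m^2 .
\end{equation}

Use only the ringed sites in the central square of side $L/2$, and reveal the
other bonds as before. Choose for $U$ the cluster containing the most of their
rings, say $n$ of them. Then $\overline{Q^2}\ge\rho(1-\rho)\,\overline n$.

For a site of $4\mathbb Z^2$ in that square, consider three increasing events:
the site is ringed, it is joined to the boundary of the $L\times L$ box, and a
circuit of present bonds in the box surrounds the square. For $x<1/2$ each has
probability at least $c$~\cite{Grimmett}. The Harris inequality gives
$\overline n\ge cL^2$.

Taking $r=b\sqrt L$ in (\ref{far}) with $b$ small proves the first claim. It
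implies $\Sigma:=\sum_v|v|^2\,\overline{C(0,v)}\ge b^3L$. Splitting the sum at
$|v|=\Sigma^{1/4}$ gives $\sum_v\overline{C(0,v)}\le K\Sigma^{1/2}$. Therefore
$\xi_L^2\ge c\Sigma^{1/2}\ge cL^{1/2}$. \qed

\subsection{Comparison with the four-state Potts model}

We turn to Theorem~\ref{T2}. Fix a perfect matching of the torus by
nearest-neighbor bonds, called dimers, and merge the two time lines of each
dimer. A bar on a dimer \emph{cuts} the merged line, and any other bar
\emph{links} two merged lines. The connected pieces are called components.
Every loop stays in one component. Configurations are ordered so that adding
links or deleting cuts is an increase.

Let $\phi$ be the continuous-time random-cluster measure with cuts at rate
$J_e/4$, links at rate $J_e$, and weight $4^{\#\,\rm components}$. We use its
standard properties~\cite{AN,GrimmettST}: the spatial Markov property, the FKG
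inequality, monotonicity in the boundary condition, and domination by the
unweighted Poisson processes.

\begin{lemma}\label{potts}
The loop measure is stochastically dominated by $\phi$. In particular,
$C(u,v)$ is at most the $\phi$-probability that the dimers of $u$ and $v$ lie
in one component at time $0$.
\end{lemma}

\begin{proof}
Under $\phi$, a link has conditional intensity $J_e$ if its ends are already
connected and $J_e/4$ otherwise. A cut has intensity $J_e$ if it splits a
component and $J_e/4$ otherwise. Let $\omega\le\omega'$.

If a link has loop intensity $J_e$ in $\omega$, its ends lie on one loop, so
they are connected in $\omega'$. Its loop intensity in $\omega$ is thus at
most its $\phi$-intensity in $\omega'$.

If a cut splits a component of $\omega'$, it splits one of $\omega$. The loop
of $\omega$ that passes this point through one site of the dimer must then
return through the other site. By (L2) the cut has loop intensity $J_e$. So
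the loop intensity of a cut in $\omega$ is at least its $\phi$-intensity in
$\omega'$.

The two birth-and-death processes with these birth rates and unit death rates
can therefore be coupled so as to preserve the order. Their stationary laws
are the two measures. This is the Holley--Preston criterion~\cite{GK}.
\end{proof}

For the undiluted lattice, take the strong bonds as dimers and label them by
$\mathbb Z^2$. Let $\theta(n)$ be the probability that $\{0\}\times[0,1]$ is
connected to the boundary of $\{-n,\dots,n\}^2\times[-n,n]$, under $\phi$ with
wired boundary condition.

\begin{lemma}\label{pure}
Let $\varepsilon>0$. Suppose that $\alpha+2J'<1/16$, or that $\alpha<1$ and
$J'$ is small enough in terms of $\alpha$ and $\varepsilon$. Then
$n^3\theta(n)<\varepsilon$ for some $n\ge20$.
\end{lemma}

\begin{proof}
In the dominating Poisson model, the uncut interval around a point has mean
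length $8$ and carries links at rate $2\alpha+4J'$. If $16(\alpha+2J')<1$, a
component is dominated by a subcritical branching process of intervals with
exponential tails. Then $\theta(n)$ decays exponentially.

In the second case, continuity in $J'$ at fixed $n$ reduces the claim to
exponential decay at $J'=0$, where the chains are independent. Duminil-Copin,
Li and Manolescu~\cite[Sec.~1.3]{DLM} proved the following on
$\mathbb Z\times\mathbb R$. If the ratio of link rate to cut rate is less than
the cluster weight, the free and wired infinite-volume measures agree and have
exponentially decaying two-point function. Here the ratio is $4\alpha<4$. In
particular $\theta(n)\to0$. We pass to wired boxes by a known argument
(cf.~\cite{CIV}).

Let $R_m$ be the planar box of radius $m$. In the wired box $R_{3m}$, reveal
everything joined to its boundary by paths outside $R_{2m}$. Let $N$ be the
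number of points at which this set meets $R_{2m}$. These points lie in $O(m)$
unit segments, and the number in each segment has a bounded second moment. By
the Cauchy--Schwarz inequality, the mean of $N$ is at most
$Km\,\theta(m-2)^{1/2}=o(m)$.

The law of the unrevealed part has density at most $4^N$ with respect to a
free measure, which is dominated by the infinite-volume one. Hence, for any
$\eta>0$, $R_m$ is joined to the boundary with probability at most
\[
\phi(N>\eta m)+4^{\eta m}Km^3e^{-cm}.
\]
For small $\eta$ this tends to zero. Fix $m$ large. A path to distance $n$
crosses a chain of at least $cn/m$ translates of $R_{3m}\setminus R_m$, a
fixed fraction of which are disjoint. Each is crossed with small probability
given its exterior. Counting chains gives $\theta(n)\le Ke^{-cn}$.
\end{proof}

A dimer on a removed bond is never cut, so we change the matching near removed
bonds. Split the interchain bonds into two classes by the parity of their
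lower row. With the strong and the weak bonds this gives four classes, each a
perfect matching. Call two bonds close if their distance is at most $10$. An
\emph{island} is a maximal set of removed bonds connected under this relation.
It is \emph{complete} if it contains all four classes.

\begin{lemma}\label{rematch}
There is a perfect matching that consists of strong bonds except within
distance $2$ of removed bonds, and whose removed dimers all belong to complete
islands.
\end{lemma}

\begin{proof}
Start from the strong bonds and treat each incomplete island $I$ separately.
If $I$ has no strong bond, do nothing.

If $I$ misses an interchain class, each strong bond of $I$ lies in one
plaquette bounded by two strong bonds and two bonds of that class. Use the
latter two as dimers.

Otherwise $I$ has no weak bond. Partition the sites into plaquettes bounded by
two weak bonds and two bonds of a fixed interchain class. Mark the plaquettes
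that contain an end of a bond of $I$, and use their weak bonds. The unmarked
sites that lose their strong partners come in vertical pairs inside unmarked
plaquettes. Use the bonds joining these pairs.

In each case no dimer belongs to $I$. The new dimers are close to $I$, so they
are present. Changes made for different islands do not overlap.
\end{proof}

\subsection{Percolation with sparse columns}

Let $\mathbb T$ be a two-dimensional discrete torus, whose points are called
columns. Consider independent site percolation on $\mathbb T\times\mathbb Z_M$,
with $26$ neighbors per site. Sites over a set $D\subset\mathbb T$ are open
with probability $1-\delta$. The other sites are open with probability
\[
p=1/K_0,\qquad K_0=52e^3 ,
\]
and we assume $0<\delta\le1-p$. A path is called open if it is self-avoiding
and its interior sites are open. Let $h_r(z)$ be the probability of an open
path from $(z,0)$ to spatial distance $r$, with $h_0=1$.

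\begin{lemma}\label{columns}
There is $y=y(\delta)>0$ with the following property. If $D$ is random and
contains any given set of $m$ columns with probability at most $y^m$, then
$\overline{h_r(z)}\le K_s(1+r)^{-s}$ for every $s$, uniformly in $\mathbb T$
and $M$.
\end{lemma}

\begin{proof}
Put $\mu_k=\exp(-B2^k)$ and $d_k=A^{(k+1)^2}$ for $k\ge-1$. We take $B$ large
in terms of $\delta$, and then $A$ large. For sites $a,b$, write $|a-b|$ for
their spatial distance and $t_{ab}$ for their distance in time.

\emph{Step 1: groups.} We group the columns of $D$ by volume, in the spirit of
Ref.~\cite{Imbrie}. A set of $m$ columns has rank $\lfloor\log_2m\rfloor$.
Start from singletons. As long as possible, merge two groups at distance at
most $d_j$, where $j$ is the smaller of their ranks.

By induction, a final group of size $m$ was formed with at most $m2^{-j}$
mergers of smaller rank $j$. It therefore has a spanning tree with at most
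$m2^{-j}$ edges of label $j$, each of length at most $d_j$. If the group has
rank $k$, only labels $j<k$ occur, so its diameter is at most $8d_{k-1}$.

There are at most $4^m$ rooted tree shapes. There are at most $8^m$ labelings,
since the labels sum to at most $2m$. There are at most $9^mA^{24m}$ choices
of edge vectors, since $\sum_j(j+1)^22^{-j}=12$. For small $y$, a given column
thus lies in a group of rank $k$ with probability at most
\begin{equation}\label{rank}
\sum_{m\ge2^k}(288A^{24}y)^m\le e^{-2^k}.
\end{equation}

Now fix $D$. Let $V_k$ consist of $\mathbb T\setminus D$ and the groups of
rank at most $k$. Let $\tau_k(a,b)$ be the probability of an open path from
$a$ to $b\ne a$ with interior over $V_k$. For a group $G$ of rank $k$, define
$\tau_G$ in the same way with $V_{k-1}\cup G$, and put $\tau_G(a,a)=1$. Path
counting gives
\begin{equation}\label{clean}
\sum_b\tau_{-1}(a,b)\,e^{2|a-b|+t_{ab}}\le K_0 .
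\end{equation}
We prove two bounds by induction on $k$. For $G$ of rank $k$ and $a$ over $G$,
\begin{equation}\label{life}
\sum_{b\ {\rm over}\ G}\tau_G(a,b)\,e^{\mu_kt_{ab}}\le1/\mu_k .
\end{equation}
If $i\ge0$ and $a$ is farther than $d_j$ from every group of rank $j$ for
$i\le j\le k$, then
\begin{equation}\label{green}
\sum_b\tau_k(a,b)\,e^{|a-b|+\mu_kt_{ab}}\le2K_0e^{d_{i-1}} .
\end{equation}
For $k=-1$, (\ref{green}) follows from (\ref{clean}).

\emph{Step 2: (\ref{life}) up to rank $k$ implies (\ref{green}).} List the
interior visits of a path to groups of rank $k$, and divide the list into
maximal runs in one group. The subpath from the first to the last visit of a
run is a sojourn of rank $k$. Repeat in the remaining pieces with rank $k-1$,
and so on. This leaves $n_j$ sojourns of rank $j$, separated by pieces whose
interiors avoid $D$.

Let $\ell$ be the sum of the spatial displacements of these pieces, and
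$\ell'$ that of the sojourns. A sojourn of rank $j$ is farther than $d_j$ from
the preceding sojourn of rank at least $j$, since their groups differ. If
$j\ge i$ it is also farther than $d_j$ from $a$. Thus
$n_j\le(\ell+\ell')/d_j+1\{j<i\}$.

Put $g_j=8d_{j-1}+\ln(2K_0/\mu_j)$, and take $A$ so large that
$\sum_{j\ge0}g_j/d_j\le1/2$. Then $\Gamma=\sum_jn_jg_j$ satisfies
$\ell'\le\Gamma\le(\ell+\ell'+d_{i-1})/2$. Hence $\Gamma\le\ell+d_{i-1}$, and
\[
e^{|a-b|}\le e^{\ell+\ell'}\le
e^{d_{i-1}}e^{2\ell}\prod_j\Big(\frac{\mu_j}{2K_0}\Big)^{n_j}.
\]
Apply the van den Berg--Kesten (BK) inequality~\cite{Grimmett} and sum over
the end points of all pieces and sojourns. By (\ref{clean}) and (\ref{life}),
paths with $n$ sojourns contribute at most $e^{d_{i-1}}K_0^{n+1}(2K_0)^{-n}$.
Summing over $n$ gives (\ref{green}).

\emph{Step 3: (\ref{green}) for $k-1$ implies (\ref{life}) for $k$.} Write
$\mu=\mu_{k-1}$, so that $\mu_k=\mu^2$ and $m:=|G|\le4B^{-1}\ln(1/\mu)$. For
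$a$ over $G$, (\ref{green}) holds with $i=0$:
\begin{equation}\label{exc}
\sum_b\tau_{k-1}(a,b)\,e^{\mu t_{ab}}\le K_1:=2eK_0 .
\end{equation}
Put $w=\lceil\mu^{-1.1}\rceil$ and $T=\lceil\mu^{-1.5}\rceil$. Call a time $t$
a barrier if $G\times\{t\}$ is closed and no open site of $V_{k-1}\times\{t\}$
has an open path through $V_{k-1}$ to a site over $G$ within the times
$[t-w,t+w]$. The excluded events are increasing. Each has probability at most
$1-\delta$, and by (\ref{exc}) their probabilities sum to at most $mK_1$. By
the Harris inequality, $t$ is a barrier with probability at least
$(\delta e^{-K_1/\delta})^m\ge\mu^{0.1}$.

Let $a,b$ lie over $G$ with $t_{ab}\ge T$. A path between them meets every
time level in one of two intervals of length $T$. If one of these levels $t$
is a barrier, the path contains a piece through $V_{k-1}$ that joins level $t$
to a site $a'$ over $G$ and leaves $[t-w,t+w]$. Distinguish whether $a'$ is
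within time $w/2$ of $t$. By (\ref{exc}), such a piece exists with probability
at most $(w+2)mK_1e^{-\mu w/2}$. Barriers in disjoint windows are independent.
So for large $B$,
\begin{equation}\label{small}
\tau_G(a,b)\le2(1-\mu^{0.1})^{T/(2w+1)-2}+2T(w+2)mK_1e^{-\mu w/2}
\le e^{-\mu^{-0.05}} .
\end{equation}

Let $W$ be the maximum over $a$ of the sum in (\ref{life}). The terms with
$t_{ab}<T$ contribute at most $2eTm$. For the others, split the path at its
first site $b'$ over $G$ with $t_{ab'}\ge T$, and use the BK inequality. If
$t_{ab'}\le2T$, bound the first part by (\ref{small}). Otherwise apply
(\ref{exc}) to the piece that ends at $b'$ and starts at the preceding site
over $G$. This gives
\[
W\le2eTm+\Big(5eTm\,e^{-\mu^{-0.05}}+2eTmK_1e^{-(\mu-\mu^2)T}\Big)W .
\]
For large $B$ the bracket is at most $1/2$, so $W\le4eTm\le\mu^{-2}$. None of
the conditions on $B$ involves $A$ or $k$. The induction is complete.

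\emph{Step 4.} For $r\ge2$, let $i$ be the largest integer with
$d_{i-1}\le r/2$, so that $i\ge c\sqrt{\ln r}$ for large $r$. Apply
(\ref{green}) at the highest rank present, and use (\ref{rank}) to bound the
probability that its hypothesis fails. Then
\[
\overline{h_r(z)}\le2K_0e^{-r/2}+\sum_{j\ge i}9d_j^2e^{-2^j},
\]
which decays faster than any power of $r$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Use the matching of Lemma~\ref{rematch} and its measure $\phi$. Take $n$ from
Lemma~\ref{pure}, with an absolute constant $\varepsilon$ chosen below. Divide
space-time into a grid of cells with sides between $2n$ and $4n$, in the
coordinates of that lemma. Assign each dimer to the column of cells that
contains its site with $\sigma=1$.

Let $D$ be the set of columns within two cells of an end of a removed bond.
Call a column \emph{blocked} if it is within two cells of an end of a bond of
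a complete island. The set $D$ has finite range of dependence and density
$O(x)$. It therefore satisfies the hypothesis of Lemma~\ref{columns}, for any
given $y$, once $x$ is small.

\paragraph{Reduction to independent cells.}
A cell is \emph{crossed} if it is connected to the outside of its
$3\times3\times3$ neighborhood. Given the bars outside that neighborhood, a
cell not over $D$ is crossed with probability at most $K\varepsilon$, with $K$
absolute.

A cell is \emph{sealed} if each of its dimers has a cut and no link in the
cell's time interval. This event is decreasing. In an unblocked column all
dimers are present, so its conditional probability is at least some $\eta>0$.
A self-avoiding path cannot pass through a sealed cell.

Declare each sealed cell over an unblocked column of $D$ \emph{closed} with
probability $1/2$, independently. Condition on the bars outside one
neighborhood and on the closed or non-closed status of any set of cells. This
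multiplies the random-cluster law inside by a decreasing indicator and by at
most $125$ factors in $[1/2,1]$. By the FKG inequality, the two bounds above
change by at most a factor $2^{125}$.

Hence the closed cells dominate a product measure of density
$\delta=2^{-126}\eta$. Given the closed cells, the crossed cells not over $D$
are dominated by a product measure of density $p$ if $\varepsilon$ is small
enough. This is the theorem of Liggett, Schonmann and Stacey~\cite{LSS}, which
applies when each indicator has small probability given all those beyond a
fixed distance.

Let the columns $z_u,z_v$ of $u,v$ be at distance at least $100$; smaller
distances are covered by the constant in (\ref{upper}). Every intermediate
cell on a self-avoiding path between their dimers is crossed and not sealed.
By Lemma~\ref{potts}, $C(u,v)$ is at most the probability of an open path from
$(z_u,0)$ to $(z_v,0)$ in the percolation of Lemma~\ref{columns}, modified so
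that blocked columns are entirely open.

\paragraph{The blocked columns.}
Put $r=\lfloor|z_u-z_v|/10\rfloor$. Such a path gives two independent events:
an arm to distance $r$ from each end. An arm from $z$ either avoids the
blocked columns or reaches a first one. Its probability is at most
\[
h_r(z)+\sum_{|z'-z|\le r}h_{|z'-z|}(z)\,1\{z'\ \hbox{is blocked}\},
\]
where $h$ refers to the unmodified percolation.

Call a set of bonds an animal if it is connected under closeness. At most
$K\kappa^m$ animals of $m$ bonds come within two cells of a given column, with
$\kappa\ge1$ absolute. Outside an event of probability $Kr^2(\kappa x)^r$,
every island that blocks a column in these sums has at most $r$ bonds. The sum
is then at most
\[
\Psi(z)=\sum_{|z'-z|\le r}h_{|z'-z|}(z)\sum_{I}1\{I\ \hbox{is removed}\}.
\]
Here $I$ runs over the animals of at most $r$ bonds that contain all four
classes and come within two cells of $z'$. The variables $\Psi(z_u)$ and
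$\Psi(z_v)$ depend on disjoint sets of bonds. Therefore
\begin{equation}\label{last}
\overline{C(u,v)}\le\overline{h_r(z_u)}+\overline{h_r(z_v)}
+Kr^2(\kappa x)^r+\overline{\Psi(z_u)}\;\overline{\Psi(z_v)} .
\end{equation}

Fix a uniform concentration $x_*\in(0,1)$ at which Lemma~\ref{columns}
applies, with average $E_*$, and put $x_0=x_*/(2\kappa)$. An animal $I$ in
$\Psi$ is removed with probability at most $\rho x^{|I|-4}$. Since $h$
increases when bonds are removed, for $x\le x_0$ we have
\[
\overline{h\,1\{I\ \hbox{is removed}\}}
\le\rho x^{|I|-4}\,E_*[h\mid I\ \hbox{is removed}]
\le\rho x^{|I|-4}x_*^{-|I|}\,E_*[h].
\]
The sum over $I$ converges because $\kappa x/x_*\le1/2$. The sum over $z'$
converges by Lemma~\ref{columns} with $s=3$. Thus $\overline\Psi\le K\rho$,
and (\ref{last}) gives (\ref{upper}). \qed

\section{Summary and discussion}

For weakly coupled alternating chains, a short-range phase survives weak bond
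dilution exactly when the dilution cannot isolate a site. If one type of bond
is left intact, the singlets can be rearranged near the missing bonds. The
pairing picture of Ref.~\cite{YTMT} is then correct, and AF LRO requires a
finite concentration.

If all three types are diluted, the infinite cluster has a random sublattice
imbalance, and in two dimensions valence bonds of finite mean length cannot
compensate it. The threshold for an infinite averaged correlation length is
then zero for all couplings, as it is for site dilution. The finite
correlation lengths found numerically~\cite{YTT,YRH} cannot persist for the
averaged correlation function at all scales.

The effect is very weak, which may explain why it was not seen. At $x=0.05$, a
$64\times64$ sample contains an isolated site with probability below $3\%$. In
the regime of Theorem~\ref{T2}, the slowly decaying part of the correlation
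function is at most of order $x^8$.

We have not proved that $M_{\rm s}>0$ at small $x$. The region below the
reported $x_{\rm c}$ is either weakly ordered or has slowly decaying
correlations without LRO. Also, $J_0(\alpha)$ is not explicit, so
Theorem~\ref{T2}, unlike Theorem~\ref{T1}, is not known to reach the simulated
values $J'=0.3$ and $0.5$.

\begin{thebibliography}{99}
\bibitem{site} C. Yasuda, S. Todo, M. Matsumoto and H. Takayama, Phys. Rev. B
64 (2001) 092405.
\bibitem{SF} M. Sigrist and A. Furusaki, J. Phys. Soc. Jpn. 65 (1996) 2385.
\bibitem{Liu} L. Liu, H. Shao, Y.-C. Lin, W. Guo and A. W. Sandvik,
arXiv:1804.06108.
\bibitem{Bhola} R. Bhola, S. Biswas, M. M. Islam and K. Damle,
arXiv:2007.04974.
\bibitem{YTMT} C. Yasuda, S. Todo, M. Matsumoto and H. Takayama,
arXiv:cond-mat/0109137.
\bibitem{YTT} C. Yasuda, S. Todo and H. Takayama, arXiv:cond-mat/0607786.
\bibitem{YRH} R. Yu, T. Roscilde and S. Haas, arXiv:cond-mat/0511177.
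\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady, Combinatorica 4 (1984)
259.
\bibitem{HPPS} A. E. Holroyd, R. Pemantle, Y. Peres and O. Schramm, Ann. Inst.
H. Poincar\'e Probab. Statist. 45 (2009) 266.
\bibitem{AN} M. Aizenman and B. Nachtergaele, Commun. Math. Phys. 164 (1994)
17.
\bibitem{CKP} M. Campanino, A. Klein and J. F. Perez, Commun. Math. Phys. 135
(1991) 499.
\bibitem{Klein} A. Klein, Ann. Probab. 22 (1994) 1227.
\bibitem{Ueltschi} D. Ueltschi, J. Math. Phys. 54 (2013) 083301.
\bibitem{Grimmett} G. Grimmett, \emph{Percolation}, 2nd ed. (Springer, 1999).
\bibitem{LM} E. Lieb and D. Mattis, J. Math. Phys. 3 (1962) 749.
\bibitem{GrimmettST} G. Grimmett, \emph{Space-time percolation},
arXiv:0705.0506.
\bibitem{GK} H.-O. Georgii and T. K\"uneth, J. Appl. Probab. 34 (1997) 868.
\bibitem{DLM} H. Duminil-Copin, J.-H. Li and I. Manolescu, arXiv:1711.02338.
\bibitem{CIV} M. Campanino, D. Ioffe and Y. Velenik, Ann. Probab. 36 (2008)
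1287.
\bibitem{Imbrie} J. Z. Imbrie, J. Stat. Phys. 163 (2016) 998.
\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. 25
(1997) 71.
\end{thebibliography}

\end{document}
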